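# Thresholds and mode selection for synchronized self-oscillations in a Heisenberg ferromagnetic spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an analytical theory of synchronization in the anisotropic Heisenberg chain governed by the Landau-Lifshitz-Gilbert-Slonczewski equation with weak damping and drive. For rings, and for open chains with isotropic exchange, we find an explicit window of field-like torque in which completely synchronized oscillations are stable for every number of spins N. The window is asymptotically sharp: beyond it, synchronization is unstable for all large N. For the open chain with anisotropic exchange, we show that a static ripple created by the edges selects the pattern of oscillation. Inphase oscillations, antiphase clusters with completely synchronized mirror pairs, and antiphase clusters with antiphase mirror pairs are each proved to be stable for a positive fraction of all chain lengths.

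## I. INTRODUCTION

Classical Heisenberg chains are basic examples of nonlinear lattices, and several families of exact excitations are known in the conservative case [1]. With damping and spin-transfer torque they become arrays of self-sustained oscillators. Arun, Lakshmanan and Saxena [2] recently integrated the Landau-Lifshitz-Gilbert-Slonczewski (LLGS) equation for an open chain of up to 100 spins. They observed that synchronization disappears in long chains and returns under a field-like torque. They also found that a change of field produces antiphase clusters, in which the mirror spins k and N+1−k move either identically or in antiphase. Their analytical result is a frequency estimate which presupposes synchronization.

For one spin, the energy balance method is well established [3]. Taniguchi and coworkers used it to show that a field-like torque [4] or a small in-plane field [5] sustains precession under an in-plane polarizer, and they related current to frequency. Our one-spin frequency law is a relation of this kind. For extended magnets, the parametric decay of uniform precession goes back to Suhl [6]. Under spin transfer, stability was analysed by Bertotti et al. [7] and by Melcher and Rademacher [8]. Both works assume that the polarizer lies along the symmetry axis, which fails in the model of Ref. [2]. Ref. [7] notes that the resonance condition should change when this symmetry is broken, and leaves that case open.

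Here we prove existence and stability theorems without axial symmetry. Theorem 1 locates the loss and recovery of synchronization, with constants independent of N. Theorem 3 and Corollary 4 establish the three patterns for the open chain and the exchange constants of Ref. [2], and give a rule for which pattern appears. No simulation is used, and all decimals are values of explicit formulas.

Section II sets up the model and the energy balance. Section III contains the theorems and their proofs, and Sec. IV concludes. The Appendix estimates the coefficient that decides stability in the open chain.

## II. MODEL

The unit spins $\mathbf S_1,\dots,\mathbf S_N$ have the Hamiltonian

$$\mathcal H=-\sum_{k\sim l}\big[A(S^x_kS^x_l+S^y_kS^y_l)+CS^z_kS^z_l\big]-K\sum_k(S_k^z)^2-\mathbf H\cdot\sum_k\mathbf S_k ,\tag{1}$$

where $A>0$, $0\le C\le A$, and the first sum runs over the bonds of an open chain or a ring. With $\mathbf H_{{\rm eff},k}=-\partial\mathcal H/\partial\mathbf S_k$ and unit gyromagnetic ratio,

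$$\dot{\mathbf S}_k=-\mathbf S_k\times\mathbf H_{{\rm eff},k}-\alpha\,\mathbf S_k\times(\mathbf S_k\times\mathbf H_{{\rm eff},k})+j\,\mathbf S_k\times(\mathbf S_k\times\mathbf e_x)+j\beta\,\mathbf S_k\times\mathbf e_x .\tag{2}$$

This is the vector equation of Ref. [2]. (The component equations printed there have the opposite sign of $\alpha$.) Put

$$h=H_x-j\beta,\qquad p=jh/\alpha,\qquad d=2(A-C-K),\qquad \omega_0=H_z-d .$$

We assume $j>0$, $d>0$ and $\omega_0<0$. The *reference values* of Ref. [2] are $A=2$, $C=1$, $K=0.1$, $\alpha=0.005$ and $j=H_x=0.1$. They suggest the weak-drive scaling used throughout: $\alpha=\varepsilon^2$, while $j,H_x,H_y$ are fixed multiples of $\varepsilon$. The control parameter is $\beta$, or equivalently $p$, which decreases as $\beta$ increases. "Stable" means orbitally asymptotically stable.

Let $(Jf)_k=\sum_{l\sim k}f_l$, let $D$ be the diagonal matrix of coordination numbers, and let $\Lambda=D-J$. Products of lattice functions are taken site by site, and $\langle f,g\rangle=\sum f_kg_k$. Write $\psi=S^x+iS^y$, $z=S^z$ and $\tilde j=j(1-\alpha\beta)$. In the stereographic variable $w=\psi/(1+z)$ [9], Eq. (2) reads

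$$\dot w_k=(i-\alpha)\Big[F_kw_k-A\sum_{l\sim k}\frac{w_l-\bar w_lw_k^2}{1+|w_l|^2}-\frac{\eta_+-\eta_-w_k^2}{2}\Big].\tag{3}$$

Here $F=H_z+2Kz+CJz$, $\eta_\pm=\eta\pm iH_y$ and $\eta=h+\tilde j/(i-\alpha)=h-ij+O(\varepsilon^3)$. Equation (3) is invariant under $(w,\varepsilon)\to(-w,-\varepsilon)$.

Let $E$ be the energy (1) with $H_x$ replaced by $h$. Taking the scalar products of Eq. (2) with $\dot{\mathbf S}_k$ and $\mathbf S_k\times\dot{\mathbf S}_k$ gives

$$(1+\alpha^2)\dot E=\sum_k\big[-\alpha|\dot{\mathbf S}_k|^2+\tilde j\,\mathbf e_x\cdot(\mathbf S_k\times\dot{\mathbf S}_k)-\alpha\tilde j\dot S^x_k\big].\tag{4}$$

At $\varepsilon=0$, a rotating wave $\psi=\rho e^{i\omega t}$ with real $\rho$ satisfies $\mathcal L\rho=\omega\rho/z$, where $\mathcal L=F/z-AJ$. The first-order drive adds the harmonics 0 and 2:

$$\psi=\rho e^{i\omega t}+(ha+ia')+(hb+ib')e^{2i\omega t}.$$

All four coefficients are real, and $a',b'$ are linear in $j$ and $H_y$. The change of $z$ is $-h(\rho/z)(a+b)\cos\omega t$ plus a multiple of $\sin\omega t$. Substitution into $\dot\psi=i[F\psi-z(AJ\psi+h)]$ gives

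$$\mathcal La=1-\mathcal Q,\qquad(\mathcal L-2\omega/z)b=-\mathcal Q,\qquad \mathcal Q=\frac{\rho}{2z}\Big(\frac{F-\omega}{z}-2K-CJ\Big)\frac{\rho(a+b)}{z}.\tag{5}$$

The time average of $\mathbf e_x\cdot(\mathbf S\times\dot{\mathbf S})$ equals that of $-2z\dot S^y$, so $a',b'$ do not contribute to it. Hence

$$\langle\dot E\rangle_t=\alpha\omega\Big[p\sum_k\frac{\rho_k^2(a_k+b_k)}{z_k}-\omega\sum_k\rho_k^2\Big]+O(\varepsilon^3).\tag{6}$$

## III. SELF-OSCILLATIONS

### A. Complete synchronization and its loss

In this subsection the lattice is a ring with $N\ge3$, or an open chain with $C=A$. In both cases the set $\mathbf S_1=\dots=\mathbf S_N$ is invariant. Take $H_y=0$ and $H_z\le0$, and define

$$d_\lambda=d-(A-C)\lambda,\quad \lambda_s=|\omega_0|/A,\quad d_s=d_{\lambda_s},\quad d_r=d_{\lambda_s/2},\quad h_0=\alpha\omega_0^2/j .$$

Assume $\lambda_s<4$ and $d_r>0$. The relevant condition, which does not depend on $\varepsilon$, is

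$$|d_s|(h_0^2+j^2)<2|\omega_0|h_0j ,\tag{7}$$

and the width of the window is

$$\Delta\beta=\frac{d\,|\omega_0|^5\alpha^3}{4d_r^2\,j^2(h_0^2+j^2)} .\tag{8}$$

**Theorem 1.** *Fix $0<\delta<1$ and $H_z^2<p_1<\omega_0^2$. There are $\varepsilon_0,C_0>0$, independent of N, such that for $0<\varepsilon<\varepsilon_0$ the following holds, with a threshold*

$$\beta_H=H_x/j-\alpha\omega_0^2/j^2+O(\varepsilon^2)$$

*that is also independent of N.*

*(i) For every $\beta>\beta_H$ with $p\ge p_1$ there is a completely synchronized periodic orbit. Its angular frequency is $\sqrt{j(H_x-j\beta)/\alpha}+O(\varepsilon^2)$. Let $r$ denote its amplitude.*

*(ii) If (7) holds and $\beta\le\beta_H+(1-\delta)\Delta\beta$, the orbit is stable for every N.*

*(iii) If $\beta\ge\beta_H+(1+\delta)\Delta\beta$, the orbit is unstable for every $N\ge C_0/(\varepsilon r)$. If (7) is strictly reversed, it is unstable for all large N at every $\beta$ in (i).*

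*(iv) For fixed N and fixed $p\in(p_1,\omega_0^2)$ outside a finite set, the orbit is stable for all sufficiently small $\varepsilon$.*

Parts (iii) and (iv) show that the loss of synchronization is an effect of size. At finite amplitude it occurs by the time N reaches order $\alpha^{-1/2}$.

**Proof.** *Step 1: the orbit.* For uniform states $\omega=H_z-dz$, and (5) gives $\omega(a+b)/z=1$. By (6), the mean power per spin is $\alpha\rho^2(p-\omega^2)+O(\varepsilon^3)$.

Use polar coordinates about the equilibrium near $\mathbf e_z$. The relative displacement of the planar return map is analytic, and it is $O(\varepsilon^2)$ by (4). Since $dE/d\rho=\omega\rho/z$ per spin, its $\varepsilon^2$ coefficient is $Tz(\omega^2-p)/|\omega|$, where $T=2\pi/|\omega|$. The implicit function theorem gives a family of cycles, analytic in the amplitude and in $\varepsilon$, down to zero amplitude.

Parametrize the family by the first Fourier coefficient $r$ of $\psi$, chosen real. The change $r\to-r$ is a half-period shift, and $(r,\varepsilon)\to(-r,-\varepsilon)$ is the symmetry of (3). Thus $p$ and $\omega$ are analytic in $r^2$ and $\varepsilon^2$, with

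$$\omega=H_z-d\sqrt{1-r^2}+O(\varepsilon^2),\qquad p=\omega^2+O(\varepsilon^2).$$

In particular $\partial p/\partial(r^2)<0$, so the cycle attracts within the uniform states. Defining $\beta_H$ by $r=0$ proves (i) and gives

$$\beta-\beta_H=\alpha d|\omega_0|r^2j^{-2}\,[1+O(\varepsilon^2+r^2)].\tag{9}$$

*Step 2: transverse modes.* Following Refs. [10,11], decompose perturbations along the eigenvectors of $\Lambda$. Its eigenvalues $\lambda$ fill $[0,4]$ with gaps of at most $4\pi/N$. Equation (3) gives

$$\dot v=(i-\alpha)\Big[(H_z-dz+\eta w+A\lambda)v+2d_\lambda\frac{|w|^2v+w^2\bar v}{(1+|w|^2)^2}\Big].\tag{10}$$

At $\lambda=0$ this is solved by $\dot w$. Therefore $\zeta=v/\dot w=X+iY$ obeys

$$\dot\zeta=(i-\alpha)\big[(A\lambda-(A-C)\lambda n-d\mu)\zeta+d_\lambda\mu\bar\zeta\big],\tag{11}$$

where

$$n=\frac{2|w|^2}{(1+|w|^2)^2},\qquad\mu=\frac{2w^2\,\overline{\dot w}}{(1+|w|^2)^2\,\dot w}.$$

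These coefficients are analytic in $(r,\varepsilon)$, because $\dot w/r$ is analytic and does not vanish.

The trace of (11) is its value at $\lambda=0$ minus $2\alpha\lambda[A-(A-C)n]$. Since $n\le\frac12$, Step 1 shows that **the two Floquet exponents have negative sum for every $\lambda$**.

At $\varepsilon=0$ we have $\mu=-n=-r^2/2$, so

$$\dot X=-a_0Y,\qquad\dot Y=A\lambda X,\qquad a_0=A\lambda+d_\lambda r^2,$$

with frequency $\Omega=\sqrt{A\lambda a_0}$, positive for $\lambda>0$. Unless $2\Omega\in|\omega|\mathbb Z$, the multipliers are nonreal for small $\varepsilon$. They are then complex conjugate and lie inside the unit circle. For fixed N the exceptional cases are finitely many nontrivial polynomial equations in $z$. This proves (iv).

In the remaining steps $M$ is a large constant, fixed in Step 5, and $\lambda_1>0$ is a small constant.

*Step 3: $r\le M\varepsilon$ and $0<\lambda\le\lambda_1$.* The monodromy matrix of (11) is near the identity. Let $B(\lambda)$ be its logarithm divided by $T$. On a complex disc about $\lambda=0$ we have $B=A\lambda\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)+O(\varepsilon^2)$. Cauchy's estimate then gives

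$$B=B_0+\lambda B_1(\lambda),\qquad B_1=A\begin{pmatrix}0&-1\\1&0\end{pmatrix}+O(\varepsilon^2).$$

The first column of $B_0$ vanishes, because $\zeta=1$ solves (11) at $\lambda=0$. At $r=0$, which is the Hopf point, $B_0=0$ and the half-period propagator is the identity. The change $r\to-r$ conjugates $B_0$ by that propagator, so $B_0$ has no term linear in $r$. Comparison with $\varepsilon=0$ yields

$$B_0=r^2\left[\begin{pmatrix}0&-d\\0&0\end{pmatrix}+O(\varepsilon)\right],\qquad \det B=\lambda r^2[Ad+O(\varepsilon)]+\lambda^2[A^2+O(\varepsilon)]>0 .$$

The trace is negative, so all these modes decay, however small $\lambda$ is.

*Step 4: $r\le M\varepsilon$ and $\lambda_1\le\lambda\le4$.* Now $w=\frac12(\eta/\omega_0+re^{i\omega t})+O(\varepsilon^3)$ and $p=\omega_0^2+O(\varepsilon^2)$. With $\nu=\omega_0+A\lambda$, Eq. (10) becomes

$$\dot v=(i\nu+\kappa(t))v+\tfrac i2d_\lambda(\eta/\omega_0+re^{i\omega t})^2\,\bar v+O(\varepsilon^4|v|).$$

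Here $\kappa=O(\varepsilon^2)$, and $\mathrm{Re}\,\kappa$ has mean $-\alpha\nu+hj/\omega_0=-\alpha A\lambda$ up to $O(\varepsilon^4)$.

Let $b_ke^{ik\omega t}$, $k=0,1,2$, be the harmonics multiplying $\bar v$. A periodic near-identity substitution removes the oscillating part of $\kappa$ and every $b_k$ with $|2\nu-k\omega|\ge\varepsilon$. The error is $O(\varepsilon^3)$, uniformly in $\lambda$. If no $b_k$ remains, both exponents have real part $-\alpha A\lambda+O(\varepsilon^3)<0$.

If one remains, pass to the frame rotating at frequency $k\omega/2$. The leading equation has constant coefficients and exponents

$$-\alpha A\lambda\pm\sqrt{|b_k|^2-\sigma^2},$$

where the detuning $\sigma$ varies with $\lambda$ at rate $A+o(1)$. Estimating $d|v|/dt$ bounds the true growth rate by $-\alpha A\lambda+|b_k|+O(\varepsilon^3)$. Conversely, suppose $|b_k|$ exceeds $\alpha A\lambda$ by a fixed factor. The leading exponents are then real and separated near $\sigma=0$, so a positive exponent persists on a $\lambda$-interval of length of order $\varepsilon^2$.

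The case $k=2$ is excluded by $\lambda\ge\lambda_1$. Two resonances remain:

| $k$ | $\lambda$ | $\lvert b_k\rvert$ | $\alpha A\lambda$ |
|---|---|---|---|
| 0 | $\lambda_s$ | $\lvert d_s\rvert\,\lvert\eta\rvert^2/2\omega_0^2$ | $\alpha\lvert\omega_0\rvert$ |
| 1 | $\lambda_s/2$ | $d_r\lvert\eta\rvert\,r/\lvert\omega_0\rvert$ | $\alpha\lvert\omega_0\rvert/2$ |

Damping wins in the first row precisely under (7). In the second row, which is Suhl's three-magnon process, it wins when

$$r<r_c=\frac{\alpha\omega_0^2}{2d_r\sqrt{h_0^2+j^2}} .$$

By (9), $r_c$ corresponds to (8). Together with Step 3, this proves (ii), and (iii) for $r\le M\varepsilon$.

*Step 5: $r\ge M\varepsilon$.* To first order in $\varepsilon$, Eq. (3) gives $\mathrm{Re}(\dot w/w)=-(h\sin\omega t+jz\cos\omega t)/r$. Since $\dot n=2nz\,\mathrm{Re}(\dot w/w)$, it follows that

$$n=\frac{r^2}2+n_1,\qquad n_1=\frac{zr}{\omega}(h\cos\omega t-jz\sin\omega t),\qquad\mu=-n-\frac{i\dot n_1}{z\omega}.$$

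The errors are $O(\varepsilon^2)$, uniformly in $r$ by analyticity. For $Z=\sqrt{A\lambda}\,X+i\sqrt{a_0}\,Y$, Eq. (11) becomes

$$\dot Z=(i\Omega+\kappa_1(t))Z+d_\lambda\Big(\frac{\dot n_1}{z\omega}-\frac{i\Omega n_1}{a_0}\Big)\bar Z+O(\varepsilon^2|Z|),$$

where $\kappa_1=O(\varepsilon r)$ has zero mean.

We have $\Omega=0$ at $\lambda=0$ and $\Omega\ge|\omega_0|/2$ at $\lambda=\lambda_s/2$. So $2\Omega=|\omega|$ has a root in $(0,\lambda_s/2]$, bounded away from zero, at which $d_\lambda\ge d_r>0$. There the resonant harmonic multiplying $\bar Z$ has modulus

$$\Gamma=\frac{d_\lambda r}{4}\Big(\frac z{a_0}+\frac2{|\omega|}\Big)\sqrt{h^2+j^2z^2}\ \ge\ {\rm const}\cdot\varepsilon r .$$

The monodromy matrix is $-(I+T\,\Sigma)+O(\varepsilon^2)$, where $\Sigma$ is symmetric with eigenvalues $\pm\Gamma$. For $M$ large, a multiplier therefore lies outside the unit circle. This persists on a $\lambda$-interval of length of order $\varepsilon r$, and that interval meets the spectrum of $\Lambda$ once $N\ge C_0/(\varepsilon r)$. ∎

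At the reference values with $H_z=0$, condition (7) holds, and the leading-order formulas give $\beta_H\approx-0.62$ and $\Delta\beta\approx1.6\times10^{-3}$. Ref. [2] recovered synchronization in the open chain at $\beta=-0.6$, with frequency 0.28. Part (i) gives $\sqrt{3.2}/2\pi=0.285$ there, and it also supplies the dependence on $j$, $\alpha$ and $\beta$.

### B. Complete, inphase and antiphase oscillations of the open chain

Now let the chain be open, with $C<A$, and allow $H_y\neq0$. Uniform states are no longer invariant. Linearization at $\mathbf e_z$ gives the Jacobi matrix

$$L=H_z+2K+CD-AJ,$$

with eigenvalues $\omega_1<\dots<\omega_N$ and unit eigenvectors $u_n$. The vector $u_n$ has $n-1$ sign changes, and $u_n(N+1-k)=(-1)^{n-1}u_n(k)$. Call the chain *nonresonant* if $\omega_n\ne k\omega_l$ for all $n,l$ and $k=-1,\pm2,\pm3$. In that case define

$$\xi=L^{-1}1,\qquad\xi_n=\langle u_n^2,\xi\rangle,\qquad p_n=\omega_n/\xi_n\quad(\xi_n\neq0).$$

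For a chosen mode $u=u_m$, put

$$\mathcal M=H_z-\omega_m+C\Lambda,\quad V=\mathcal Mu^2,\quad\omega'=\tfrac12\langle u^2,V\rangle,\quad f=L^{-1}u^2,\quad g=(L-2\omega_m)^{-1}u^2 .$$

Let $u'\perp u$ solve $(L-\omega_m)u'=R:=(\omega'-V/2)u$, and let $W=(V+\omega_mu^2)\xi+u\mathcal M(u\xi)$. Finally set

$$\mathcal X=2\langle uu',\xi\rangle+\tfrac12\langle u^4,\xi\rangle-\tfrac12\langle f,W\rangle-\tfrac12\langle gu,\mathcal M(u\xi)\rangle,\qquad\ell_m=\frac{\omega'}{\omega_m}-\frac{\mathcal X}{\xi_m}.\tag{12}$$

**Proposition 2.** *Suppose that the chain is nonresonant, all $\xi_n<0$, $p_m>\max(0,p_n)$ for all $n\ne m$, and $\ell_m<0$. For small $\varepsilon$ there is a threshold $p_m+O(\varepsilon^2)$, and for $p$ slightly below it there is a stable periodic orbit with*

$$\psi_k-\langle\psi_k\rangle_t=r\,[u_m(k)e^{i\omega t}+O(\varepsilon^2+r)],\qquad\omega=\omega_m+O(\varepsilon^2+r^2).$$

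*If $m$ is odd, then $\mathbf S_{N+1-k}(t)=\mathbf S_k(t)$ exactly. If $m$ is even, then $\mathbf S_{N+1-k}(t)=\mathbf S_k(t+T/2)$ exactly.*

**Proof.** The equilibrium of (3) is $w=\eta_+\xi/2+O(\varepsilon^3)$. In the linearization, the cubic terms contribute to the bracket a matrix acting on $v$ that is real at order $\varepsilon^2$. They also contribute a coupling to $\bar v$, which does not shift the eigenvalues at this order because $\omega_n\neq-\omega_l$. The real parts of the eigenvalues are therefore

$$-\alpha\omega_n+\mathrm{Re}(i\eta_+\eta_-)\,\xi_n/2+O(\varepsilon^4)=\alpha\,\xi_n(p-p_n)+O(\varepsilon^4).$$

As $p$ decreases, mode $m$ crosses first, and transversally. The Hopf theorem [12] gives a branch $p=p_H(\varepsilon)+p'(\varepsilon)r^2+O(r^4)$, unique up to time shifts. It is stable for small $r$ if $p'(\varepsilon)<0$.

The Taylor coefficients of this branch through $r^3$ involve only harmonics $|k|\le3$. By nonresonance, the operators inverted to obtain them remain invertible at $\varepsilon=0$, apart from the critical mode. The solvability condition for that mode determines $p'$ as a quotient. Its denominator is $\varepsilon^2(\xi_m+O(\varepsilon^2))$. Its numerator is even in $\varepsilon$, and it vanishes at $\varepsilon=0$, where the rotating waves form a family of periodic orbits. Hence $p'$ and these coefficients are analytic at $\varepsilon=0$, and we may find $p'(0)$ from (5) and (6).

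Expansion in $r$ gives

$$\rho=ru+r^3u',\qquad\omega=\omega_m+r^2\omega',\qquad\mathcal L=L+\tfrac{r^2}2(V+\omega_mu^2),$$

$$a=\xi-\tfrac{r^2}2L^{-1}W,\qquad b=-\tfrac{r^2}2(L-2\omega_m)^{-1}[u\mathcal M(u\xi)],$$

up to higher orders. The condition $\langle\dot E\rangle_t=0$ becomes $p=(\omega_m+r^2\omega')/(\xi_m+r^2\mathcal X)+O(r^4)$. Thus $p'(0)=p_m\ell_m<0$.

Finally, reflection of the chain commutes with the flow and multiplies $u_m$ by $(-1)^{m-1}$. Uniqueness of the branch gives the mirror relations. ∎

Take now $A=2$, $C=1$, $K=0.1$. The bulk dispersion relation $\omega(q)=2.2+H_z-4\cos q$ vanishes at a real wave number $q_*$. Define

$$\delta(q)=\arctan\big(3\tan\tfrac q2\big),\qquad\varphi_N=\tfrac12Nq_*+2\delta(q_*/2).\tag{13}$$

**Theorem 3.** *There are $N_0$ and $H_0>0$ with the following property. For a nonresonant chain with $N\ge N_0$ and $|H_z|\le H_0$, the hypotheses of Proposition 2 hold*

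*(a) with $m=1$, if $\varphi_N\in\pi\mathbb Z+[-0.8,\,1.2]$;*

*(b) with the integer $m$, if $\varphi_N\in m\pi+[-1.85,\,-1.6]$.*

In case (a) all spins oscillate in phase, up to the errors in Proposition 2, and mirror pairs are completely synchronized. In case (b) there are $m\approx Nq_*/2\pi$ clusters, each in antiphase with its neighbours. Mirror pairs are then completely synchronized for odd $m$ and in antiphase for even $m$.

**Proof.** We evaluate constants at $H_z=0$. The inequalities below are strict on compact sets, so they extend to small $H_z$.

*The ripple.* Let $e_\kappa(k)=\cos\kappa(k-\frac{N+1}2)$. For a mirror-symmetric function $\phi$ extended to $k=0$, the matrix $L$ acts as the bulk operator plus the term $\mathcal B[\phi]=A\phi(0)-C\phi(1)$ at each end. Direct calculation gives

$$\mathcal B[e_\kappa]=\frac{\cos(\kappa/2)\cos(N\kappa/2+\delta(\kappa))}{\cos\delta(\kappa)},\qquad L^{-1}e_\kappa=\frac1{\omega(\kappa)}\Big(e_\kappa-\frac{\mathcal B[e_\kappa]}{\mathcal B[e_{q_*}]}e_{q_*}\Big).\tag{14}$$

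Setting $\kappa=0$ shows that the static profile has a ripple that extends over the whole chain:

$$\xi=\frac{1+c\,e_{q_*}}{\omega_0},\qquad c=-\frac{c_0}{\cos(\varphi_N-\chi)}.$$

Here

$$c_0=\frac{\cos\delta(q_*)}{\cos(q_*/2)}=\sqrt{5/14},\qquad\chi=2\delta(q_*/2)-\delta(q_*)=0.2789 .$$

We have $|c|<1.27$ in case (a) and $|c|<1.98$ in case (b).

*The modes.* The eigenvectors are $u_n(k)\propto\sin[q_n(k-\frac12)+\delta(q_n)]$, where $Nq_n+2\delta(q_n)=n\pi$ and $\omega_n=\omega(q_n)$. Hence

$$u_n^2=\frac{1+\sigma_ne_{2q_n}}{N+O(1)},\qquad\sigma_n=(-1)^{n-1}.$$

Write $\omega_0\xi_n=1+G_n$, with $G_n=c\langle u_n^2,e_{q_*}\rangle$. Then $|G_n|\le|c|/2+O(1/N)<1$. So all $\xi_n$ are negative, and only modes with $q_n<q_*$ have $p_n>0$. For these modes, summing geometric series gives

$$\frac{p_n}{\omega_0^2}=\frac{\omega_n/\omega_0}{1+G_n},\qquad G_n=\frac{\sigma_nc\,\sin N(q_n-q_*/2)}{2N\sin(q_n-q_*/2)}+O(1/N).\tag{15}$$

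Near the bottom of the band there is a better estimate:

$$\langle u_nu_l,e_{q_*}\rangle=O(q_nq_l/N)\qquad\text{for }q_n+q_l\le\tfrac34q_* .\tag{16}$$

To see this, sum the geometric series for the unnormalized eigenvectors. The result is one term from each end, and the two terms are related by reflection. Each is analytic in $(q_n,q_l)$ in this region and odd in both variables. Normalization supplies the factor $1/N$.

*The competition.* For $n\geq2$ with $q_n\le q_*/4$, Eq. (16) gives $G_n=O(q_n^2/N)$, whereas $\omega_n-\omega_1\ge{\rm const}\cdot q_n^2$. Hence $p_n<p_1=\omega_0^2+o(1)$.

For $q_n>q_*/4$, the ratio $\omega_n/\omega_0$ stays below a constant smaller than 1. By (15), such a mode can compete only if $y=\varphi_N-n\pi$ is bounded. In that case $N(q_n-q_*/2)=-y+O(1/N)$, and

$$\frac{p_n}{\omega_0^2}=\frac{\varrho}{1+G(y)}+o(1),\qquad G(y)=\frac{c_0\sin y}{2y\cos(y-\chi)},\qquad\varrho=\frac{\omega(q_*/2)}{\omega_0}=0.7341 .\tag{17}$$

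Such a mode therefore precedes mode 1 if $G(y)<\varrho-1=-0.2659$, and does not if the inequality is reversed.

The function $\sin y/\cos(y-\chi)$ has period $\pi$ and increases on $[-0.8,1.2]$. So in case (a) every relevant value of $G$ is at least

$$\min\{G(1.2-\pi),\,G(\pi-0.8)\}=\min\{-0.237,\,-0.194\}.$$

Thus $p_1$ is the strict maximum.

In case (b) put $y=\varphi_N-m\pi$, $\tau=-1/\cos(y-\chi)$ and $s=\sin y/y$. Then $1.88<\tau<3.30$ and $0.519<s<0.625$. Therefore

$$-0.62<G(y)=-c_0\tau s/2<-0.29 .$$

Moreover $G(y+k\pi)=G(y)\,y/(y+k\pi)>G(y)$ for every integer $k\ne0$. Thus $p_m$ is the strict maximum.

The Appendix proves $\ell_m<0$ in both cases. ∎

**Corollary 4.** *At $H_z=0$, case (a) applies to a set of lengths N of density $2/\pi$. Case (b) applies with odd $m$, and with even $m$, to sets of density $1/(8\pi)$ each. Moreover, for every sufficiently large N, each of the three stable patterns occurs for some $|H_z|\le22/N$.*

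**Proof.** At $H_z=0$ the numbers $\omega_n-\frac15$ are eigenvalues of the integer matrix $D-2J$, so they are algebraic integers. A resonance would make $(1-k)/5$ an algebraic integer, which is false for $k=-1,\pm2,\pm3$. Every N is therefore nonresonant.

Since $2\cos q_*=11/10$ is not an algebraic integer, $q_*/\pi$ is irrational. Weyl's theorem makes $\varphi_N$ equidistributed modulo $2\pi$, which gives the densities.

Finally, $d\varphi_N/dH_z=-N/(8\sin q_*)+O(1)$, and $44/(8\sin q_*)>2\pi$. So $\varphi_N$ covers a full period as $H_z$ crosses the stated interval. Only finitely many values of $H_z$ are resonant. ∎

The selection rule can be compared with the three runs at $N=100$, $\beta=-0.6$ in Ref. [2]:

| $H_z$ | $\varphi_{100}$ | Mode predicted by (17) | Observation in Ref. [2] |
|---|---|---|---|
| 0 | $16\pi+0.45$ | $m=1$ | inphase, mirror pairs identical |
| 0.1 | $15\pi+2.05$ | $m=15$ | antiphase groups, mirror pairs identical |
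| 0.3 | $14\pi+2.00$ | $m=14$ | antiphase groups, mirror pairs in antiphase |

All three symmetry types agree. This is a consistency check and does not prove stability of those runs. In particular, the last two rows lie outside Theorem 3(b), in a range where Eq. (A2) indicates a subcritical onset.

## IV. CONCLUSIONS

For rings and for open chains with isotropic exchange, synchronization is lost at large N through a three-magnon resonance. The field-like torque restores it by bringing the amplitude below the threshold $r_c$. Under condition (7), the resulting window has the sharp width (8) and serves all N at once.

In the open chain with anisotropic exchange, the edges imprint a static ripple of wave number $q_*$. This ripple can favour a standing wave of wave number $q_*/2$ over the inphase mode. The phase $\varphi_N$ decides between them and fixes the mirror symmetry.

The theorems concern sufficiently small $\varepsilon$, and we have not shown that $\alpha=0.005$ is small enough. In Sec. III B the admissible $\varepsilon$ and the interval of $\beta$ depend on N. An N-independent window for that geometry, and the nature of the motion after synchronization is lost, remain open.

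## APPENDIX: Sign of the coefficient $\ell_m$

Errors in lattice functions are uniform over the sites, and $\|\cdot\|$ is the Euclidean norm. In both cases $\xi$ is bounded and $\mathcal B[e_{q_*}]$ is bounded away from zero. Also $\omega_0-2\omega_m$ is bounded below by a positive constant. So $L-2\omega_m$ is diagonally dominant, and its inverse is bounded in the maximum norm.

**Case (a).** Here $q_1=\pi/N+O(N^{-2})$, and $u$ is $O(N^{-3/2})$ at the ends. Consequently $\mathcal B[u^2]$, $\Lambda u^2$ and $(L-\omega_0)u^2$ are $O(N^{-3})$. Using (14) for $f$, we find

$$V=du^2+O(N^{-3}),\qquad f=\frac{u^2}{\omega_0}+O(N^{-3}),\qquad g=-\frac{u^2}{\omega_0}+O(N^{-3}).$$

The function $u^4$ is a combination of $1,e_{2q_1},e_{4q_1}$ with coefficients $O(N^{-2})$. Hence

$$\omega'=\frac{3d}{4N}+O(N^{-2}),\qquad\langle u^4,\xi\rangle=\frac3{2N\omega_0}+O(N^{-2}).$$

It remains to bound

$$\langle uu',\xi\rangle=\sum_{n\ge2}\frac{\langle R,u_n\rangle\langle u_n,u\xi\rangle}{\omega_n-\omega_1}.$$

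Since $R=\omega'u-\frac d2u^3+O(N^{-3})u$, we have $\|R\|=O(N^{-1})$ and $\|(L-\omega_1)R\|=O(N^{-3})$. The second bound shows that the modes with $q_n>q_*/2$ contribute $O(N^{-3})$. For the other modes, (16) gives

$$\frac{\langle u_n,u\xi\rangle}{\omega_n-\omega_1}=O\Big(\frac1{nN}\Big),$$

so they contribute $O(N^{-2})$ by the Cauchy-Schwarz inequality.

In (12), the terms containing $\mathcal M(u\xi)$ cancel to this accuracy, because $f+g=O(N^{-3})$. Thus $\mathcal X=-3d/(4N\omega_0^2)+O(N^{-2})$, and

$$\ell_1=\frac{3d}{2N\omega_0}+O(N^{-2})<0 .\tag{A1}$$

**Case (b).** Put $q=q_m=q_*/2+O(1/N)$ and $\sigma=\sigma_m$. Apart from terms at the two end sites, $\mathcal M$ multiplies a wave of wave number $\kappa$ by

$$M(\kappa)=H_z-\omega_m+2C(1-\cos\kappa).$$

The quantities $\omega'$, $\langle u^4,\xi\rangle$ and $\langle gu,\mathcal M(u\xi)\rangle$ are all $O(1/N)$.

The function $R$ is the sum of three parts: a multiple of $u$, a wave of wave number $3q$ and amplitude $O(N^{-3/2})$, and end terms of size $O(N^{-3/2})$. So $\langle R,u_n\rangle=O(N^{-2})$ for $n\ne m$ with $q_n$ in a fixed small neighbourhood of $q$. There $|\omega_n-\omega_m|\ge{\rm const}\cdot|n-m|/N$. For the remaining modes the denominators are bounded below, and $\|R\|=O(1/N)$. Hence $\|u'\|=O(1/N)$, and

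$$\mathcal X=-\tfrac12\langle f,W\rangle+O(1/N).$$

Up to $O(1/N)$ we have

$$N\omega(2q)=-4Ay\sin q_*,\qquad\frac{\mathcal B[e_{2q}]}{\mathcal B[e_{q_*}]}=-\tau\cos\chi .$$

Equation (14) therefore gives

$$f=-\frac{\sigma\,(e_{2q}+\tau\cos\chi\;e_{q_*})}{4Ay\sin q_*}+O(1/N).$$

Multiplying out the waves in $W$, and using $\sigma c=-c_0\tau$, gives

$$N\omega_0W=\sigma\,(Pe_{2q}-Qc_0\tau\,e_{q_*})+\dots,$$

$$P=M(2q)+\omega_m+M(q),\qquad Q=H_z+\tfrac12[M(q)+M(3q)].$$

The omitted terms are bounded end terms, errors $O(1/N)$, and waves with wave numbers near $0$ or $2q_*$. They contribute $O(1/N)$ to $\langle f,W\rangle$.

Finally, $\langle e_{2q},e_{2q}\rangle$ and $\langle e_{q_*},e_{q_*}\rangle$ equal $N/2+O(1)$, while $\langle e_{2q},e_{q_*}\rangle=Ns/2+O(1)$. We obtain

$$\ell_m=\frac{Qc_0\tau(s+\tau\cos\chi)-P(1+\tau s\cos\chi)}{16Ay\sin q_*\,[1+G(y)]}+O(1/N).\tag{A2}$$

At $H_z=0$ the limiting values are $P=2.461$, $Q=2.353$ and $\cos\chi=0.9614$. The numerator then exceeds $1.35\tau^2-0.96\tau s-2.47$, which is greater than 1 for $\tau>1.88$ and $s<0.625$. The denominator is negative, since $y<0$ and $1+G(y)>0$. Hence $\ell_m<0$ for all large N. ∎

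## REFERENCES

1. M. Lakshmanan and A. Saxena, Physica D **237**, 885 (2008).
2. R. Arun, M. Lakshmanan and A. Saxena, "Collective dynamics in a one-dimensional Heisenberg ferromagnetic spin chain," arXiv:2606.08149 (2026).
3. G. Bertotti et al., Phys. Rev. Lett. **94**, 127206 (2005).
4. T. Taniguchi, S. Tsunegi, H. Kubota and H. Imamura, Appl. Phys. Lett. **104**, 152411 (2014); see also arXiv:1502.02699.
5. T. Taniguchi, T. Ito, Y. Utsumi, S. Tsunegi and H. Kubota, "Stable oscillation in spin torque oscillator excited by a small in-plane magnetic field," arXiv:1508.00601.
6. H. Suhl, J. Phys. Chem. Solids **1**, 209 (1957).
7. G. Bertotti, R. Bonin, M. d'Aquino, C. Serpico and I. D. Mayergoyz, "Spin-wave instabilities in spin-transfer-driven magnetization dynamics," arXiv:1001.4806.
8. C. Melcher and J. D. M. Rademacher, "Pattern formation in axially symmetric Landau-Lifshitz-Gilbert-Slonczewski equations," arXiv:1309.5523.
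9. M. Lakshmanan and K. Nakamura, Phys. Rev. Lett. **53**, 2497 (1984).
10. H. Fujisaka and T. Yamada, Prog. Theor. Phys. **69**, 32 (1983).
11. L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).
12. B. D. Hassard, N. D. Kazarinoff and Y.-H. Wan, *Theory and Applications of Hopf Bifurcation* (Cambridge University Press, 1981).
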